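# A SHORT PROOF OF THE UNDERESTIMATION BOUNDS FOR THE ORDER OF A MODEL

Claude

*Autonomous unpublished manuscript*

Chambaz (2006) bounded the probability that a penalized likelihood estimator underestimates the order of an i.i.d. model, with exponents given by an extended relative entropy. His proof rests on the extended Sanov theorem of Léonard and Najim. We derive the same exponents from Markov's inequality and one application of Tychonoff's theorem. No large deviations principle is used, and the log-densities need only one exponential moment.

One hypothesis has to be corrected. The finite sieve attached to a linear form must also serve for the nearby forms. The original proof uses this uniformity, and we show by an example that the theorem is false without it. The two companion theorems, on relative entropy exponents and on optimality in exponential models, need no correction. We prove them in a few lines and remove their differentiability assumption.

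**1. Introduction.** This paper gives a short proof of the main result of [3], Theorem 7 there, and of its two refinements, Theorems 8 and 9.

1.1. *Description of the problem.* Let $\Pi_1\subset\Pi_2\subset\cdots$ be parametric models, and let $Z_1,\dots,Z_n$ be independent with common law $P^\star\in\Pi_{K^\star}\setminus\Pi_{K^\star-1}$. The order $K^\star$ is estimated by a local or a global maximizer of a penalized likelihood. One asks how fast the probability of selecting too small an order tends to zero.

The answer in [3] is that the decay is exponential. The exponent is at least the smallest cost $I(Q)$ of a generalized distribution $Q$ that a small model fits as well as a larger one. Here $Q$ is a linear form on an Orlicz space, and $I$ extends the relative entropy to such forms.

1.2. *The sieve issue.* Theorem 7 of [3] asks that, for each $Q$, the expected log-likelihoods under $Q$ be approximated by those of finitely many parameters. Its proof selects these parameters for one form $Q_0$ and then uses them throughout a neighborhood of $Q_0$ (see the proof of Lemma C.1 there). This step does not follow from the hypothesis. Indeed, Proposition 2 below exhibits models that satisfy every published assumption and are underestimated with probability at least $1/(16n^3)$.

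The statement therefore cannot be proved word for word. We prove it, with unchanged conclusions, under the local uniformity on which the original argument relies. The argument also covers every case in which the conclusion of that Lemma C.1 holds (Remark A.1).

1.3. *Results in perspective.* The proof in [3] imports the large deviations principle of Léonard and Najim [11], together with the compactness of the level sets of $I$. It applies this principle to a family of enlarged sets, picks a minimizer of $I$ in each, and removes the enlargement by a further compactness argument. A variant of the sieve assumption requires a separate discussion of the topology.

Related exponents have been obtained by Boucheron and Gassiat [2] for autoregressions and by Fuh and Pang [10] for smooth hidden Markov models. Li, Liu and Ying [12] treat likelihood ratio tests between smooth finite-dimensional families. Chambaz and Rousseau [4] use Chernoff bounds and brackets for Bayesian order estimators. These works have different assumptions and exponents, and we know of no other proof of the bounds of [3].

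*The method.* Suppose that underestimation is exponentially more likely than $e^{-na}$. Then it can still occur when any finite list of Markov bounds of level $a$ is imposed on the sample. Lengthening the list produces a limit form $Q$ that obeys all these bounds, which says exactly that $I(Q)\le a$. The penalty vanishes in the same limit.

Several ingredients are borrowed. Combining Markov's inequality with compactness is the classical route to large deviations upper bounds ([8], Section 4.5), and Csiszár [6] uses compactness of a product space to prove Sanov's theorem. Averaging the empirical measure over an event comes from [5]. Lemma 1 is due to [11], and we include a direct proof. The local envelopes of Proposition 1 go back to Wald [13] and Bahadur [1]. The proof of Theorem 3 is the first-order argument for projections on log-convex families, as in [7].

1.4. *Organization of the paper.* Section 2 sets up the estimators and the rate function. The results are stated and discussed in Section 3, and the examples in Section 4. Appendix A contains the whole proof of the main theorem. Appendices B and C treat the refinements and the counterexample.

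**2. Notation and preliminaries.** We write $Qf$ for the value of a measure or linear form $Q$ at a function $f$, and $\mathbb P_n=n^{-1}\sum_{i\le n}\delta_{Z_i}$. The relative entropy is $H(\cdot|\cdot)$. When a set replaces an argument of $H$ or $I$, the infimum over that set is meant.

2.1. *The estimators.* Let $\Pi_K=\{P_\theta:\theta\in\Theta_K\}$, where the sets $\Theta_K$ increase with $K$. Each $P_\theta$ has density $p_\theta=e^{\ell_\theta}$ with respect to a fixed measure $\mu$. Write $P^\star=P_{\theta^\star}$ and $\ell^\star=\ell_{\theta^\star}$. We suppose $K^\star\ge2$, since otherwise underestimation is impossible. Put

$$M_K(Q)=\sup_{\theta\in\Theta_K}Q\ell_\theta,\qquad \operatorname{crit}(n,K)=nM_K(\mathbb P_n)-\operatorname{pen}(n,K).$$

The estimator $\widehat K_n^{\rm L}$ is the first $K$ with $\operatorname{crit}(n,K)\ge\operatorname{crit}(n,K+1)$. The estimator $\widehat K_n^{\rm G}$ is the smallest global maximizer of $\operatorname{crit}(n,\cdot)$.

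2.2. *Basic assumptions.* The following conditions are in force throughout. They are contained in the standing assumptions of [3], and the proofs use them only for $K\le K^\star$.

- **A1.** Each $(\Theta_K,d)$ is a compact metric space.
- **A2.** For every $z$, the map $\theta\mapsto\ell_\theta(z)$ is real-valued and continuous on $\Theta_K$.
- **A3.** There are real functions $l,u$ with $l\le\ell_\theta\le u$ for all $\theta$ and $u-l\in L^1(P^\star)$.
- **A4.** The penalty is positive, increasing in $K$, and $o(n)$ for each fixed $K$.

By A1 and A2, suprema over parameters may be taken over countable dense sets, so they are measurable. By dominated convergence, $\theta\mapsto H(P^\star|P_\theta)$ is continuous. Compactness then gives

$$H(P^\star|\Pi_{K^\star-1})>0=H(P^\star|\Pi_{K^\star}).\tag{1}$$

2.3. *The rate function.* Let $\mathcal L$ be the space of measurable real functions $f$ with $P^\star e^{s|f|}<\infty$ for some $s>0$. Let $\mathcal M$ be the subspace on which this holds for all $s>0$. With $\tau(x)=e^{|x|}-|x|-1$, the space $\mathcal L$ carries the seminorm $\|f\|_\tau=\inf\{c>0:P^\star\tau(f/c)\le1\}$. Set

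$$\psi(f)=\log P^\star e^f,\qquad \mathcal W=\{f\in\mathcal L:\psi(f)<\infty\}.$$

Let $\mathcal Q$ be the set of positive continuous linear forms $Q$ on $\mathcal L$ with $Q1=1$, equipped with the topology of pointwise convergence. In [3] the empirical measures are adjoined to $\mathcal Q$ with infinite cost. This changes no exponent, and we shall not need it.

For $Q\in\mathcal Q$, put $Q^a(A)=Q\mathbb 1_A$. Since $\|\mathbb 1_A\|_\tau\to0$ as $P^\star(A)\to0$, this defines a probability measure $Q^a\ll P^\star$. It agrees with $Q$ on bounded functions, and $Q^af=\lim_mQ(f\wedge m)\le Qf$ for $0\le f\in\mathcal L$. Hence $Q^a\in\mathcal Q$, and $Q^s=Q-Q^a$ is a positive form vanishing on bounded functions. The rate function of [3, 11] is

$$I(Q)=H(Q^a|P^\star)+\sup_{f\in\mathcal W}Q^sf.\tag{2}$$

Both terms are nonnegative, and $I(P^\star)=0$.

LEMMA 1. *For every $Q\in\mathcal Q$, $\ I(Q)=\sup_{f\in\mathcal W}\{Qf-\psi(f)\}$.*

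**3. Underestimation error exponents.**

3.1. *The main theorem.* For $K<K^\star$, define

$$\Lambda_K=\{Q\in\mathcal Q:M_K(Q)\ge M_{K+1}(Q)\},\qquad \Gamma=\{Q\in\mathcal Q:M_{K^\star-1}(Q)\ge M_{K^\star}(Q)\}.$$

These correspond to the sets $\Lambda_{0,K}$ and $\Gamma_{0,K^\star-1}$ of [3].

THEOREM 1. *Make the following two assumptions.*

(i) *$\ell_\theta\in\mathcal L$ for all $\theta\in\Theta_{K^\star}$.*

(S) *For every $K<K^\star$, every $Q_0\in\mathcal Q$ with $I(Q_0)<\infty$ and every $\varepsilon>0$, there are a finite set $T\subset\Theta_K$ and a neighborhood $V$ of $Q_0$ in $\mathcal Q$ such that*

$$M_K(Q)\le\max_{t\in T}Q\ell_t+\varepsilon\qquad(\text{all }Q\in V).$$

*Then*

$$\limsup_{n\to\infty}n^{-1}\log P^\star\{\widehat K_n^{\rm G}<K^\star\}\le-I(\Gamma)<0.\tag{3}$$

*If in addition $H(P^\star|\Pi_{K+1})<H(P^\star|\Pi_K)$ for all $K<K^\star$, then*

$$\limsup_{n\to\infty}n^{-1}\log P^\star\{\widehat K_n^{\rm L}<K^\star\}\le-\min_{K<K^\star}I(\Lambda_K)<0.\tag{4}$$

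*Comment on Theorem* 1. In place of (S), the published statement has the following condition.

(ii) For each $K$, each $Q$ and each small $\varepsilon>0$, some finite $T\subset\Theta_K$ has the property that every $\theta\in\Theta_K$ satisfies $|Q\ell_\theta-Q\ell_t|\le\varepsilon$ for some $t\in T$.

There $Q$ ranges over $\mathcal Q$ and the empirical measures. In a variant (ii)′, meant for almost surely distinct observations, it ranges over $\mathcal Q$ alone.

Taken literally, (ii) says only that $\theta\mapsto Q\ell_\theta$ is bounded for each $Q$. If the same $T$ is required to work for all nearby forms, then each of (ii) and (ii)′ implies (S). Theorem 1 thus covers both variants at once, without any assumption that the observations are distinct. It also dispenses with the conditions $H(P_\theta|P^\star)<\infty$ and $p_\theta\ell_\theta\in L^1(\mu)$ of [3].

Condition (S) can be checked on local envelopes. For $\theta\in\Theta_K$ and $\delta>0$, let

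$$w_{\theta,\delta}=\sup\{\ell_t-\ell_\theta:t\in\Theta_K,\ d(t,\theta)<\delta\}\ge0.$$

PROPOSITION 1. *Assume* (i). *Suppose that for all $K<K^\star$, $\theta\in\Theta_K$ and $s>0$, there is $\delta>0$ with $\psi(sw_{\theta,\delta})<\infty$. Then* (S) *holds, and the supremum $M_K(Q)$ is attained whenever $K<K^\star$ and $I(Q)<\infty$. This applies in particular when $u-l\in\mathcal M$.*

3.2. *Relative entropy exponents and optimality.* The next two results contain Theorems 8 and 9 of [3] as published. They require neither a sieve assumption nor differentiability. Let $\mathcal Q_1=\{Q\in\mathcal Q:Q^s=0\}$ be the set of probability measures in $\mathcal Q$.

THEOREM 2. *Assume* (i) *and $u-l\in\mathcal M$. Then the conclusions of Theorem 1 hold, and*

$$I(\Gamma)=H(\Gamma\cap\mathcal Q_1|P^\star),\qquad I(\Lambda_K)=H(\Lambda_K\cap\mathcal Q_1|P^\star)\quad(K<K^\star).$$

As in Appendix C.3 of [3], call $\Pi_{K^\star}$ *exponential* if $\Theta_{K^\star}$ is a convex subset of a Euclidean space and $p_\theta=h\exp\{\langle\theta,S\rangle-\phi(\theta)\}$ for fixed functions $h$ and $S$.

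THEOREM 3. *Under the assumptions of Theorem 2, if $\Pi_{K^\star}$ is exponential, then*

$$\limsup_{n\to\infty}n^{-1}\log P^\star\{\widehat K_n^{\rm G}<K^\star\}\le-H(\Pi_{K^\star-1}|P^\star).$$

This is the exponent that Stein's lemma identifies as the best possible for consistent estimators ([3], Theorem 6).

**4. Examples.**

4.1. *Gaussian models.* Let $\gamma$ be the $N(0,\sigma^2)$ density. For mixtures of translates of $\gamma$ with locations in a compact set,

$$|\ell_\theta(z)-\log\gamma(z)|\le c(1+|z|)$$

uniformly in $\theta$. For regression on finitely many bounded functions, with bounded coefficients, uniform design on $[0,1]$ and noise density $\gamma$, the same bound holds with the response in place of $z$. In both cases (i) holds and one can take $u-l\in\mathcal M$, so Theorem 2 applies.

For a single Gaussian law with mean and positive variance in compact intervals, $w_{\theta,\delta}(z)\le\eta(\delta)(1+z^2)$ with $\eta(\delta)\to0$. Proposition 1 applies, although $u-l$ need not belong to $\mathcal M$.

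In the abrupt changes example of [3], $\ell_\theta(z)$ jumps when a boundary of the partition crosses the design point. The standing assumption A2 is then unavailable, and we make no claim about that example.

4.2. *A counterexample to the pointwise sieve condition.* The next result shows that the correction in Theorem 1 is needed.

PROPOSITION 2. *There are strictly nested models on $[0,1]$, with $K^\star=2$, that satisfy all the published assumptions of Theorem 7 in [3], including* (ii) *and* (ii)′, *and for which*

$$P^\star\{\widehat K_n^{\rm L}=\widehat K_n^{\rm G}=1\}\ge\frac1{16n^3}\qquad(\text{all }n\ge1)$$

*for every admissible penalty.*

## APPENDIX A: PROOF OF THE MAIN THEOREM

**A.1. Proof of Lemma 1.** We use the Donsker–Varadhan formula ([9], Lemma 1.4.3): for a probability measure $R$,

$$H(R|P^\star)=\sup\{Rg-\psi(g):g\text{ bounded and measurable}\}.$$

By truncation, it gives $Q^af-\psi(f)\le H(Q^a|P^\star)$ for $f\in\mathcal W$. Adding $Q^sf$ shows that $Qf-\psi(f)\le I(Q)$.

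Conversely, take $g$ bounded and $f\in\mathcal W$, and let $f_m=g+(f-m)^+\in\mathcal W$ for $m\ge1$. As $f_m-f^+$ is bounded, $Q^sf_m=Q^sf^+\ge Q^sf$. Also $Q^af_m\ge Q^ag$, and $\psi(f_m)\to\psi(g)$ by dominated convergence. Therefore

$$\sup_m\{Qf_m-\psi(f_m)\}\ge Q^ag-\psi(g)+Q^sf.$$

The supremum of the right-hand side over $g$ and $f$ is $I(Q)$. $\square$

**A.2. Proof of Theorem 1.** Fix $K<K'\le K^\star$. Put $\alpha_n=\operatorname{pen}(n,K^\star)/n$, which is positive and tends to zero, and define

$$E_n=\{M_K(\mathbb P_n)\ge M_{K'}(\mathbb P_n)-\alpha_n\},\qquad C=\{Q\in\mathcal Q:M_K(Q)\ge M_{K'}(Q)\}.$$

For $K'=K+1$, the event $E_n$ contains $\{\widehat K_n^{\rm L}=K\}$ and $C=\Lambda_K$. For $(K,K')=(K^\star-1,K^\star)$, it contains $\{\widehat K_n^{\rm G}<K^\star\}$ and $C=\Gamma$. In view of (1) and the union bound, it suffices to prove that

$$\limsup_{n\to\infty}n^{-1}\log P^\star(E_n)\le-I(C),\tag{A.1}$$

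and that $I(C)>0$ when $H(P^\star|\Pi_K)>H(P^\star|\Pi_{K'})$.

The sieve enters only through the following property.

> $(\ast)$ If a net $Q_i$ converges to $Q$ in $\mathcal Q$, if $I(Q)<\infty$, and if $M_K(Q_i)\ge M_{K'}(Q_i)-\varepsilon_i$ with $\varepsilon_i\to0$, then $Q\in C$.

Indeed, (S) at $Q$ gives $\limsup_iM_K(Q_i)\le M_K(Q)$. Hence $Q\ell_t=\lim_iQ_i\ell_t\le M_K(Q)$ for every $t\in\Theta_{K'}$.

*Step 1: finitely many constraints.* Let $a$ be a real number with $\limsup_n n^{-1}\log P^\star(E_n)>-a$. To prove (A.1), we must show that $I(C)\le a$. By Markov's inequality,

$$P^\star\{\mathbb P_nf>a+\psi(f)\}\le e^{-na}\qquad(f\in\mathcal W).$$

Given a finite set $F\subset\mathcal W$, choose $n=n_F>|F|$ with $P^\star(E_n)>|F|e^{-na}$. With positive probability, $E_n$ occurs and $\mathbb P_nf\le a+\psi(f)$ for all $f\in F$.

On $E_n$, some $\theta$ in a fixed countable dense subset of $\Theta_K$ satisfies $\mathbb P_n\ell_\theta\ge M_{K'}(\mathbb P_n)-2\alpha_n$. So there is a nonrandom $\theta\in\Theta_K$ for which the event

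$$G=\{\mathbb P_n\ell_\theta\ge M_{K'}(\mathbb P_n)-2\alpha_n\}\cap\bigcap_{f\in F}\{\mathbb P_nf\le a+\psi(f)\}$$

has positive probability. Define $Q_Ff=E[\mathbb P_nf\mid G]$. This is a probability measure whose density with respect to $P^\star$ is at most $1/P^\star(G)$, so $Q_F\in\mathcal Q$. Averaging the inequalities that hold on $G$ gives

$$M_K(Q_F)\ge M_{K'}(Q_F)-2\alpha_{n_F},\qquad Q_Ff\le a+\psi(f)\quad(f\in F).\tag{A.2}$$

*Step 2: the limit.* Direct the finite sets $F$ by inclusion, so that $n_F\to\infty$. By Tychonoff's theorem, a subnet of $(Q_F)$ converges to some $Q\in[-\infty,\infty]^{\mathcal L}$.

Each $f\in\mathcal L$ has $\pm sf\in\mathcal W$ for some $s>0$, so (A.2) makes $Q_Ff$ eventually bounded. Thus $Q$ is real-valued, linear and positive, $Q1=1$, and

$$Qf\le a+\psi(f)\qquad(f\in\mathcal W).$$

Since $e^{|x|}\le2\tau(x)+2$, this bounds $|Qf|$ by $a+\log4$ when $\|f\|_\tau<1$. Hence $Q\in\mathcal Q$, and $I(Q)\le a$ by Lemma 1. Now $(\ast)$ and (A.2) give $Q\in C$, which proves (A.1).

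*Step 3: positivity.* Suppose that $Q_p\in C$ and $I(Q_p)\to0$. For $f\in\mathcal L$ and small $s>0$, Lemma 1 gives

$$\limsup_pQ_pf\le\psi(sf)/s.$$

The right-hand side tends to $P^\star f$ as $s\downarrow0$. Applying this to $\pm f$ shows that $Q_p\to P^\star$, so $P^\star\in C$ by $(\ast)$. As $M_K(P^\star)=P^\star\ell^\star-H(P^\star|\Pi_K)$, this means that $H(P^\star|\Pi_K)\le H(P^\star|\Pi_{K'})$. The theorem follows. $\square$

REMARK A.1. Property $(\ast)$ is also immediate if the sets $\{Q\in\mathcal Q:M_K(Q)\ge M_{K'}(Q)-\alpha\}$ are closed for all $\alpha>0$. That is what Lemma C.1 of [3] asserts. The proof above therefore applies whenever the original one does.

## APPENDIX B: PROOFS OF THE REFINEMENTS

**B.1. Proof of Proposition 1.** Fix $K<K^\star$ and $Q_0\in\mathcal Q$ with $I(Q_0)<\infty$. For $\theta\in\Theta_K$, $s>0$ and small $\delta$, Lemma 1 gives

$$Q_0w_{\theta,\delta}\le\{I(Q_0)+\psi(sw_{\theta,\delta})\}/s.$$

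As $\delta\downarrow0$, we have $w_{\theta,\delta}\downarrow0$ by A2, so $\psi(sw_{\theta,\delta})\to0$ by dominated convergence. Since $s$ is arbitrary, $Q_0w_{\theta,\delta}\to0$. In particular, $\theta\mapsto Q_0\ell_\theta$ is upper semicontinuous and attains its supremum.

Given $\varepsilon>0$, choose $\delta(t)$ for each $t\in\Theta_K$ so that $w_{t,\delta(t)}\in\mathcal L$ and $Q_0w_{t,\delta(t)}<\varepsilon$. Finitely many of the corresponding balls, with centers in a set $T$, cover $\Theta_K$. Put

$$V=\{Q\in\mathcal Q:Qw_{t,\delta(t)}<\varepsilon\text{ for all }t\in T\}.$$

If $Q\in V$ and $d(\theta,t)<\delta(t)$ with $t\in T$, then $Q\ell_\theta\le Q\ell_t+\varepsilon$ by positivity. This is (S). The last assertion follows from $w_{\theta,\delta}\le u-l$. $\square$

**B.2. Proof of Theorem 2.** Theorem 1 applies by Proposition 1. Let $C$ be $\Gamma$ or $\Lambda_K$, and take $Q\in C$ with $I(Q)<\infty$. Every real multiple of $\ell_\theta-\ell^\star$ lies in $\mathcal W$, so (2) forces $Q^s(\ell_\theta-\ell^\star)=0$.

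Thus $Q^a\ell_\theta-Q\ell_\theta$ does not depend on $\theta$, and $Q^a\in C\cap\mathcal Q_1$. Since $H(Q^a|P^\star)\le I(Q)$, we get $H(C\cap\mathcal Q_1|P^\star)\le I(C)$. The reverse inequality holds because $I=H(\cdot|P^\star)$ on $\mathcal Q_1$. $\square$

**B.3. Proof of Theorem 3.** Take $Q\in\Gamma$ with $I(Q)<\infty$. By Proposition 1, some $\theta\in\Theta_{K^\star-1}$ maximizes $t\mapsto Q\ell_t$ over $\Theta_{K^\star}$. Put $g=\ell_\theta-\ell^\star\in\mathcal M$, so that $\psi(g)=0$.

For $0<s<1$, the parameter $(1-s)\theta^\star+s\theta$ lies in $\Theta_{K^\star}$ and has log-density $\ell^\star+sg-\psi(sg)$. Maximality of $\theta$ yields

$$Qg\ge\frac{\psi(g)-\psi(sg)}{1-s}.$$

The function $s\mapsto\psi(sg)$ is finite on $\mathbb R$, hence differentiable, and its derivative at $1$ is $P^\star(ge^g)=H(P_\theta|P^\star)$. Letting $s\uparrow1$ and using Lemma 1, we obtain

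$$I(Q)\ge Qg-\psi(g)\ge H(P_\theta|P^\star)\ge H(\Pi_{K^\star-1}|P^\star).$$

The result now follows from (3). $\square$

## APPENDIX C: PROOF OF PROPOSITION 2

*The models.* Let $P^\star=\mu$ be Lebesgue measure on $[0,1]$. Choose disjoint intervals $B_j$ of length $1/(2j^3)$, $j\ge1$. Split each $B_j$ into finitely many nondegenerate intervals of length at most $e^{-2j}$, called cells. Define

$$p_0(z)=z+\tfrac12,\qquad p_k(z)=1+\Bigl(1-\frac2k\Bigr)\Bigl(z-\frac12\Bigr)\quad(k=2,3,\dots),$$

and, for a cell $A\subset B_j$,

$$p_A=\frac{p_0+e^j\mathbb 1_A}{1+e^j\mu(A)}.$$

Enumerate the cells, and identify the $m$th one with the real number $1/m$. Let $\Theta_1=\{0\}\cup\{1/m:m\ge1\}$ and $\Theta_K=\Theta_1\cup\{2,\dots,K\}$. These are compact subsets of $\mathbb R$. Since $p_2=1$ and no density in $\Pi_1$ is almost everywhere constant, $K^\star=2$.

*The assumptions.* The densities $p_0$ and $p_k$ take values in $[1/2,3/2]$. For a cell $A\subset B_j$, we have $e^j\mu(A)\le e^{-j}$, so

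$$\tfrac14\le p_A\le2e^{j\mathbb 1_A},\qquad p_A\ge e^j/2\ \text{ on }A.\tag{C.1}$$

Along the enumeration, $j\to\infty$ and each point belongs to at most one cell. Hence $p_A\to p_0$ pointwise and in $L^1(\mu)$. This gives A2 and the weak compactness of each $\Pi_K$ required in [3].

Assumption A3 holds with $l=-\log4$ and $u=\log2+\sum_jj\mathbb 1_{B_j}$, because $\sum_jj^{-2}<\infty$. Each $\ell_\theta$ is bounded, so (i) holds, $H(P_\theta|P^\star)<\infty$ and $p_\theta\ell_\theta\in L^1(\mu)$. The strict decrease of $H(P^\star|\Pi_K)$ required for (4) reduces to (1).

By (C.1), $P^\star e^{|\ell_\theta|}\le8$ for all $\theta$, and convexity of $\tau$ gives $\|\ell_\theta\|_\tau\le8$. Thus $\theta\mapsto Q\ell_\theta$ is bounded for every $Q\in\mathcal Q$. It is also bounded for every empirical measure $Q$, since $l\le\ell_\theta\le u$. A bounded set of real numbers contains a finite $\varepsilon$-net of itself, so (ii) and (ii)′ hold. The observations are almost surely distinct.

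*The error probability.* The event $\{Z_1\in B_{2n}\}$ has probability $1/(16n^3)$. On this event, let $A$ be the cell containing $Z_1$. By (C.1) and $e^2>6$,

$$n\mathbb P_n\ell_A\ge2n-\log2-(n-1)\log4>n\log\tfrac32\ge n\mathbb P_n\ell_k\qquad(k\ge2).$$

All the models therefore have the same maximal likelihood. Since the penalty increases with $K$, both estimators equal $1$. $\square$

REMARK C.1. Under the literal condition (ii) or (ii)′, only the first inequalities in (3) and (4) can fail. The strict positivity of the constants survives.

To see this, note that every continuous linear form on $\mathcal L$ is a difference of positive ones, and hence a linear combination of elements of $\mathcal Q$. The uniform boundedness principle then gives a constant $c>\sup_{\theta\in\Theta_K}\|\ell_\theta\|_\tau$. For $0<s\le1$, the inequality $e^{sx}\le1+sx+s^2\tau(x)$ and Lemma 1, applied to $s\ell_\theta/c$, yield

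$$M_K(Q)\le M_K(P^\star)+c\{s+I(Q)/s\}.$$

So $\limsup_pM_K(Q_p)\le M_K(P^\star)$ whenever $I(Q_p)\to0$. This is all that Step 3 needs from (S).
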